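\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\psl}{\mathrm{PSL}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\pgaml}{\mathrm{P\Gamma L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\agl}{\mathrm{AGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\diag}{\mathrm{diag}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Cross Ratios and the Existential Transversal Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation group of degree $n$ has the \emph{$k$-existential transversal property}, or \emph{$k$-et}, if one of its orbits on $k$-sets contains a transversal for every $k$-partition of the domain. Ara\'ujo, Bentz and Cameron determined these groups for $4\le k\le n/2$, apart from a finite list and infinitely many groups with socle $\psl(2,q)$. For the projective line they conjectured a criterion in terms of cross ratios.

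We prove their conjecture for all even $q$ and all sufficiently large odd $q$, and so complete the classification in all sufficiently large degrees. We also show that the Suzuki groups have the $3$-universal transversal property. This removes the one exception from their theorem on regular semigroups.
\end{abstract}

\section{Introduction}

In \cite{ABC}, Ara\'ujo, Bentz and Cameron studied the \emph{$k$-existential transversal property}, abbreviated $k$-et. A group $G$ acting on an $n$-set $\Omega$ has this property if there is a $k$-set, called a \emph{witness}, whose orbit contains a transversal for each partition of $\Omega$ into $k$ parts. If all $k$-sets are witnesses, then $G$ has the \emph{$k$-universal transversal property} ($k$-ut) of \cite{AC}.

They proved that a transitive group with $k$-et, $8\le k\le n/2$, is symmetric or alternating. They also settled $k=6,7$, and $k=5$ up to one group. For $k=4$ they left open a few individual groups and one infinite family, the groups $\psl(2,q)\le G\le\pgaml(2,q)$ on the projective line. In this family they treated $q\le49$ and $\pgaml(2,128)$ by computer. For $G\ge\pgl(2,q)$ they showed that the cross ratios of a witness must generate $\F_q^*$, and conjectured the converse \cite[Lemma 6.2 and the end of \S6]{ABC}. (Our references to \cite{ABC} use the numbering of the arXiv version.)

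The aim of this paper is to prove the following theorem. The proof occupies Sections~\ref{s:cross}--\ref{s:class} and uses no machine computation.

\begin{theorem}\label{t:main}
There is an absolute constant $q_0$ such that the following hold for every prime power $q\ge4$ which is even or at least $q_0$.
\begin{enumerate}\itemsep0pt
\item If $\pgl(2,q)\le G\le\pgaml(2,q)$, then a $4$-set witnesses $4$-et for $G$ if and only if its cross ratios generate $\F_q^*$.
\item Every group $G$ with $\psl(2,q)\le G\le\pgaml(2,q)$ has $4$-et.
\end{enumerate}
\end{theorem}

Combined with \cite{ABC}, this gives a classification with no undecided groups once the degree is large.

\begin{theorem}\label{t:class}
Let $n$ be sufficiently large and $4\le k\le n/2$. A group $G\le S_n$ has $k$-et if and only if one of the following holds:
\begin{enumerate}\itemsep0pt
\item $G$ is $A_n$ or $S_n$;
\item $G$ has a fixed point and is $(k-1)$-homogeneous on the other points;
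\item $k=4$ and $G$ is $\agl(d,2)$, $2^{2d}{:}\Sp(2d,2)$ or $\Sp(2d,2)$, in a $2$-transitive action;
\item $k=4$ and $\psl(d,q)\le G\le\pgaml(d,q)$ with $d\in\{2,3\}$, acting on projective points.
\end{enumerate}
\end{theorem}

In Section~\ref{s:ut} we turn to $k$-ut, and answer the first question in \cite[Problem 2]{AC}. The case $q=8$ was computed in \cite{ABC}.

\begin{theorem}\label{t:sz}
For every $q=2^{2m+1}\ge8$, the group $\Sz(q)$ of degree $q^2+1$ has $3$-ut.
\end{theorem}

The motivation for these properties is the regularity of semigroups $\langle G,t\rangle$, where $t$ is a transformation of $\Omega$ with a prescribed image. The main theorem on this question, \cite[Theorem 1.3]{ABC}, excludes the group $\Sz(32){:}5$. In Section~\ref{s:semi} we deduce that the exclusion can be dropped.

We fall short of the full conjecture. Finitely many odd $q$ remain, and we do not compute $q_0$. We also do not decide the $k$-et property for the individual groups left open in \cite{ABC}.

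Hypergraphs with a transversal edge for every partition are called \emph{tight} in \cite{ABN}. We approach tightness in two ways. For even $q$ we prove that a cohomology group vanishes, using an arithmetic group acting on a product of three trees. The dictionary between trees and vector bundles is Serre's \cite{Serre}, and Lemma~\ref{l:vanish} is an easy case of the vanishing phenomenon studied by Harder \cite{Harder}. For large $q$ we combine an extremal argument in infinite fields with the method of Bourgain and Gamburd \cite{BG}. Proposition~\ref{p:flat} is a version, for all finite fields, of an incidence theorem of Bourgain \cite{Bourgain}. The use of characters in Proposition~\ref{p:single} is in the spirit of \cite{LMR}.

\section{Cross ratios and partitions}\label{s:cross}

Let $F$ be a field and $\PP(F)=F\cup\{\infty\}$. Linear fractional maps are written on the left. For $\lambda\in F\setminus\{0,1\}$ put
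\[\Lambda=\Lambda(\lambda)=\Bigl\{\lambda,\ 1-\lambda,\ \frac1\lambda,\ \frac1{1-\lambda},\ \frac{\lambda}{\lambda-1},\ \frac{\lambda-1}{\lambda}\Bigr\}.\]
A \emph{$\lambda$-set} is an image of $\{\infty,0,1,\lambda\}$ under $\pgl(2,F)$, and its cross ratios are the elements of $\Lambda$. For distinct $x,y\in F$, the set $\{\infty,x,y,z\}$ is a $\lambda$-set exactly when $z=x+\mu(y-x)$ for some $\mu\in\Lambda$.

The group generated by $\Lambda$ is $\langle-1,\lambda,1-\lambda\rangle$. We call $\lambda\in\F_q$ \emph{full} if this group is $\F_q^*$. A full element lies in no proper subfield, so its powers span $\F_q$ additively. A $4$-partition of $\PP(\F_q)$ is \emph{bad} if none of its transversals is a $\lambda$-set. Throughout, $q\ge4$. The heart of the paper is the next statement.

\begin{theorem}\label{t:core}
If $\lambda\in\F_q$ is full, and $q$ is even or sufficiently large, then there is no bad partition.
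\end{theorem}

For alternating real functions $g$ of two points and $f$ of three points, the coboundaries are
\begin{align*}
dg(x,y,z)&=g(x,y)+g(y,z)+g(z,x),\\
df(w,x,y,z)&=f(x,y,z)-f(w,y,z)+f(w,x,z)-f(w,x,y).
\end{align*}
Given a partition $(A,B,C,D)$, let $f(x,y,z)$ be the determinant formed by the values of $1_A,1_B,1_C$ at $x,y,z$. Then $df$ is, up to sign, the corresponding determinant for $1,1_A,1_B,1_C$. So
\begin{equation}\label{e:det}
df(w,x,y,z)\ne0\iff\{w,x,y,z\}\text{ is a transversal.}
\end{equation}

We first dispose of singleton parts, for all $q$. For prime $q$ this is essentially the criterion for $\agl(1,q)$ to have $3$-ut given in \cite{AC}.

\begin{prop}\label{p:single}
If $\lambda$ is full, then no bad partition has a part of size $1$.
\end{prop}

\begin{proof}
Suppose that $(\{\infty\},B,C,D)$ is bad. On $\F_q$ define $g(x,y)=1_B(x)1_C(y)-1_C(x)1_B(y)$. Then $dg$ is non-zero exactly on the transversals of $(B,C,D)$. Fix a non-trivial additive character $\psi$ and put $h(u)=\sum_xg(x,x+u)\overline{\psi(x)}$. Then
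\begin{equation}\label{e:four}
\sum_xdg(x,x+v,x+v+w)\overline{\psi(x)}=h(v)+\psi(v)h(w)-h(v+w).
\end{equation}
This vanishes for $(v,w)=(\mu u,(1-\mu)u)$ with $\mu\in\Lambda$. Since $1-\mu\in\Lambda$, it also vanishes with $v$ and $w$ exchanged. Subtracting gives
\begin{equation}\label{e:par}
h(v)(1-\psi(w))=h(w)(1-\psi(v))
\end{equation}
whenever $w/v\in-\Lambda$. Replacing $w$ by $-w$ multiplies both $h(w)$ and $1-\psi(w)$ by $-\overline{\psi(w)}$. So \eqref{e:par} holds whenever $w/v\in\pm\Lambda\cup\{-1\}$. Call such $v,w$ \emph{adjacent}, and let $E=\{u:\psi(u)\ne1\}$. Every coset of $\langle\lambda\rangle$ in $\F_q^*$ spans $\F_q$, and so meets $E$.

We claim that the graph induced on $E$ is connected. First, if $u,\lambda^ju\in E$ with $j\ge1$, then they are joined by a path in $E$. We use induction on $j$, and may assume that $j\ge2$ and $\lambda^iu\notin E$ for $0<i<j$. Then $u'=u-\lambda u$ and $\lambda^{j-1}u'=\lambda^{j-1}u-\lambda^ju$ lie in $E$. They are adjacent to $u$ and $\lambda^ju$ respectively, and are joined to each other by induction. Next, if $(1-\lambda)v\in E$, then one of its neighbours $v,\lambda v$ lies in $E$. Finally $u$ is adjacent to $-u$. As $\lambda$ is full, the claim follows. By \eqref{e:par}, $h=c(1-\psi)$ on $E$ for a constant $c$.

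Also $h$ vanishes off $E$. Clearly $h(0)=0$. For non-zero $u\notin E$, use induction on the least $j\ge1$ with $\lambda^ju\in E$. If $j=1$, apply \eqref{e:par} to $u$ and $\lambda u$. If $j>1$, then $v=\lambda u$ and $w=(1-\lambda)u$ lie outside $E$, while $\lambda^{j-1}v,\lambda^{j-1}w\in E$. Hence $h(u)=h(v)+\psi(v)h(w)=0$.

Thus $h=c(1-\psi)$ everywhere, and \eqref{e:four} vanishes for all $v,w$. Since $\psi$ was arbitrary, $dg(x,x+v,x+v+w)$ does not depend on $x$. So translations preserve the set of transversals of $(B,C,D)$, and hence the partition itself. The three parts are therefore the cosets of the kernel $H$ of a homomorphism $\epsilon:\F_q\to\mathbb Z/3$. As $q\ge4$ and $\lambda$ generates the field, $\lambda H\ne H$. So there is $u$ with $\epsilon(u)=1$ and $\epsilon(\lambda u)=2$. Then the $\lambda$-set $\{\infty,0,u,\lambda u\}$ is a transversal, a contradiction.
\end{proof}

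\section{The $4$-et property for even $q$}\label{s:even}

By \eqref{e:det}, the even case of Theorem~\ref{t:core} follows from the next result.

\begin{theorem}\label{t:even}
Let $q$ be even and $\lambda\in\F_q$ full. Let $f$ be an alternating real function of three points of $\PP(\F_q)$. If $df$ vanishes on all $\lambda$-sets, then it vanishes identically.
\end{theorem}

We lift the problem to $K=\F_2(t)$. Let $R=\F_2[t,t^{-1},(1+t)^{-1}]$, and let $\pi:R\to\F_q$ send $t$ to $\lambda$. Fullness says that $\pi(R^*)=\F_q^*$. Put
\[\Pi=\pgl(2,R),\qquad\Gamma=\ker\bigl(\SL(2,R)\to\SL(2,q)\bigr).\]
Then $\Gamma$ is a normal subgroup of finite index in $\Pi$. Since $R$ is a principal ideal domain, $\Pi$ is transitive on $\PP(K)$, and $\pi$ induces a reduction map $\PP(K)\to\PP(\F_q)$. We pull $f$ back along this map. It becomes $\Gamma$-invariant, and $df$ vanishes on all $\Pi$-images of $\{\infty,0,1,t\}$.

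Let $v_1,v_2,v_3$ be the places $t=0,1,\infty$, with completions $K_i$. Write $u_{ij}$ for the unit of $R$ with a simple pole at $v_i$ and a simple zero at $v_j$. These six units form $\Lambda(t)$ and generate $R^*$. Also $u_{ij}+u_{ik}=1$ when $\{i,j,k\}=\{1,2,3\}$.

Let $T_i$ be the Bruhat--Tits tree of $\pgl(2,K_i)$, which has valency $3$, and let $Y$ be the cube complex $T_1\times T_2\times T_3$. A vertex $y$ is a triple of lattice classes. Together with $R^2$ it defines a rank $2$ vector bundle $\mathcal E$ on the projective line over $\F_2$, up to twisting by a line bundle (compare \cite[Ch.~II, \S2]{Serre}). A point $x\in\PP(K)$ defines an end of each tree, and a line subbundle $\mathcal E_x$. Set
\[h_x(y)=2\deg\mathcal E_x-\deg\mathcal E,\qquad N(y)=\{x:h_x(y)\ge0\}.\]
We need three facts.

\begin{itemize}
\item[(Y1)] By Grothendieck's theorem, $\mathcal E\cong\mathcal O(m)\oplus\mathcal O(m')$. If $m\ne m'$, then $N(y)$ is a single point $x$, and $h_x(y)>0$. If $m=m'$, we call $y$ \emph{balanced}; then $N(y)$ consists of three points $x$, each with $h_x(y)=0$. The group $\Pi$ is transitive on balanced vertices. The standard vertex $y_0$ has $N(y_0)=\{\infty,0,1\}$, and its stabiliser $\pgl(2,2)$ induces $S_3$ on this set.

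\item[(Y2)] A step in $T_i$ increases $h_x$ by $1$ if it is towards the end $x$, and otherwise decreases $h_x$ by $1$. The three steps from $y_0$ in $T_i$ are towards $\infty$, $0$ and $1$.

\item[(Y3)] By (Y1), the vertices $y$ with $\infty,0\in N(y)$ are the vertices $\diag(u,1)y_0$ with $u\in R^*$, and such a vertex has $N(y)=\{\infty,0,u\}$. Starting from $y_0$, a step towards $\infty$ in $T_i$ and a step towards $0$ in $T_j$, where $j\neq i$, lead to $\diag(u_{ij},1)y_0$.
\end{itemize}

For a cell $c$, let $N(c)$ be the union of the sets $N(y)$ over its vertices.

\begin{lemma}\label{l:cube}
For every cube $c$, the function $df$ vanishes on $N(c)$.
\end{lemma}

\begin{proof}
If $c$ has no balanced vertex, then $|N(c)|=1$ by (Y1) and (Y2). So assume that $y_0\in c$, and that the edge of $c$ at $y_0$ in $T_i$ points towards $\ell_i\in\{\infty,0,1\}$. Let $y_I$ be the vertex reached by taking the steps in $I\subseteq\{1,2,3\}$. If more than half of the $\ell_i$ with $i\in I$ equal $x$, then $N(y_I)=\{x\}$. In particular, if all the $\ell_i$ are equal, then $N(c)=N(y_0)$ and we are done.

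If exactly two are equal, we may take $\ell_i=\infty$ and $\ell_j=\ell_k=0$. By (Y3), $N(c)=\{\infty,0,1,u,1+u\}$ with $u=u_{ij}$. The $4$-subsets containing $\infty$ are $\{\infty,0,1,u\}$, $\{\infty,0,1,1+u\}$ and their translates by $u$. So $df$ vanishes on these four, and on the fifth $4$-subset because $ddf=0$.

If the $\ell_i$ are distinct, then the vertices $y_{\{i,j\}}$ are balanced. Their common neighbour $y_{\{1,2,3\}}$ is not, so $N(y_{\{1,2,3\}})=\{z\}$, with $z\notin N(y_0)$. By (Y2), $N(y_{\{i,j\}})=\{\ell_i,\ell_j,z\}$, and by (Y3), $z\in\Lambda(t)$. Hence $N(c)=\{\infty,0,1,z\}$ is a $\Pi$-image of $\{\infty,0,1,t\}$.
\end{proof}

We now define a $2$-cochain $\omega$ on $Y$. For an oriented square $s$, the lemma gives an alternating function $g$ on $N(s)$ with $dg=f$. Let $\bar g(y,y')$ be the mean of $g$ over $N(y)\times N(y')$, and let $\omega(s)$ be the sum of $\bar g$ around the boundary of $s$.

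Two choices of $g$ differ by a function $\varphi(x')-\varphi(x)$, which contributes nothing to this sum. So $\omega$ is well defined and $\Gamma$-invariant. One choice of $g$ serves for a whole cube, so $d\omega=0$. Two values will be needed.

\begin{itemize}
\item[(W1)] If some $x$ lies in $N(y)$ for all four vertices $y$ of $s$, then $\omega(s)=0$. Indeed, by (Y2), three of the vertices have $N(y)=\{x\}$.

\item[(W2)] Suppose that the vertices $y,y_1,y',y_2$ of $s$, in cyclic order, have sets $\{x,x',z\}$, $\{x\}$, $\{x,x',z'\}$, $\{x'\}$. Then $\bar g(y_2,y)+\bar g(y,y_1)=\frac13f(x,x',z)-g(x,x')$, and similarly at $y'$. So
\[\omega(s)=\tfrac13\bigl(f(x,x',z)-f(x,x',z')\bigr).\]
\end{itemize}

\begin{lemma}\label{l:vanish}
There is a $\Gamma$-invariant $1$-cochain $\eta$ on $Y$ with $d\eta=\omega$.
\end{lemma}

\begin{proof}
Orient the edges of each tree from one bipartite class to the other, and give cells the product orientation. The group $\Gamma$ preserves these orientations and has finite cell stabilisers. Consider the Hilbert spaces of invariant cochains with
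\[\|\alpha\|^2=\sum_{c\in\Gamma\backslash Y}\alpha(c)^2/|\Gamma_c|<\infty.\]
The cochain $\omega$ is supported on squares with a balanced vertex. These form finitely many orbits, so $\|\omega\|<\infty$.

Write $d=d_1+d_2+d_3$, where $d_i$ is the signed coboundary in the factor $T_i$. The $d_i$ are bounded, and $d_i^*$ is the signed sum over the three cells extending a given cell in direction $i$. For $i\ne j$ the operator $d_i$ anticommutes with $d_j$ and with $d_j^*$. Hence
\[\|d\alpha\|^2+\|d^*\alpha\|^2=\sum_i\bigl(\|d_i\alpha\|^2+\|d_i^*\alpha\|^2\bigr).\]
Let $\alpha$ be the component of $\omega$ orthogonal to the image of $d$. Then $d\alpha=d^*\alpha=0$, so $d_i\alpha=d_i^*\alpha=0$ for all $i$.

Consider the values of $\alpha$ on squares $e_1\times e_2\times p$, where $e_i$ is an edge of $T_i$ and $p$ is a vertex of $T_3$. As $d_3\alpha=0$, they do not depend on $p$. By strong approximation, the non-zero ideal $\ker\pi$ is dense in $K_1\times K_2$. So the elementary matrices in $\Gamma$ generate a dense subgroup of $\SL(2,K_1)\times\SL(2,K_2)$, and $\Gamma$ is transitive on pairs $(e_1,e_2)$. Thus $\alpha$ is constant on these squares, and $d_1^*\alpha=0$ says that three times the constant is zero. The other two types of square are treated in the same way, so $\alpha=0$.

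Therefore $\omega$ is a pointwise limit of coboundaries of invariant cochains. It vanishes on every finite $2$-cycle of $\Gamma\backslash Y$, and so it is a coboundary there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:even}]
Fix $x\in\PP(K)$, and let $Y_x$ be the subcomplex spanned by the vertices $y$ with $x\in N(y)$. For each such $y$, the product of the three rays from $y$ towards $x$ is an octant contained in $Y_x$. By (W1), $\eta$ has a primitive on each octant. Every edge of $Y_x$ lies in an octant, and any finitely many octants intersect in an octant. So the primitives can be matched to give a function $\phi_x$ on the vertices of $Y_x$ with $d\phi_x=\eta$. It is unique up to an additive constant.

Call $(x,x')$ \emph{unimodular} if it is a $\Pi$-image of $(\infty,0)$. For such a pair, choose a vertex $y$ with $N(y)=\{x,x',z\}$, and put
\begin{equation}\label{e:gstar}
g^*(x,x')=\tfrac13f(x,x',z)+\phi_x(y)-\phi_{x'}(y).
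\end{equation}
For a square as in (W2), the equation $d\eta=\omega$ says precisely that $y$ and $y'$ give the same value in \eqref{e:gstar}. By (Y3), and because the $u_{ij}$ generate $R^*$, any two choices of $y$ are linked by a chain of such squares. So $g^*$ is well defined and alternating. Adding three instances of \eqref{e:gstar} gives
\begin{equation}\label{e:prim}
f=dg^*\quad\text{on $N(y)$, for every balanced vertex $y$.}
\end{equation}

We next make $g^*$ invariant. If $\gamma\in\Gamma$ fixes $x$, then $\phi_x(\gamma y)-\phi_x(y)$ is a constant $\chi_x(\gamma)$, and $\chi_x:\Gamma_x\to\mathbb R$ is a homomorphism. The eigenvalue $u$ of $\gamma$ on the line $x$ lies in $U=\{u\in R^*:\pi(u)=1\}$. If $u=1$, then $\gamma^2=1$. Hence $\chi_x(\gamma)=\theta_x(u)$, where $\theta_x$ is a homomorphism depending only on the eigenvalue.

Given a unimodular pair $(x,x')$ and $u\in U$, some $\gamma\in\Gamma$ has eigenvalues $u$ on $x$ and $u^{-1}$ on $x'$. Evaluating \eqref{e:gstar} at $y$ and at $\gamma y$ gives $\theta_x(u)+\theta_{x'}(u)=0$. Every $x$ is one of three points which are pairwise unimodular, so $\theta_x=0$. We may therefore choose the constants so that $\phi_{\gamma x}(\gamma y)=\phi_x(y)$ for all $\gamma\in\Gamma$. Then $g^*$ is $\Gamma$-invariant.

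The group $\SL(2,R)$ is transitive on unimodular pairs and maps onto $\SL(2,q)$. Since $\pi(R^*)=\F_q^*$, the stabiliser of $(\infty,0)$ in the first group maps onto its stabiliser in the second. So unimodular pairs with the same reduction lie in the same $\Gamma$-orbit, and $g^*$ descends to $\PP(\F_q)$. As $\SL(2,q)$ is $3$-transitive, every $3$-subset of $\PP(\F_q)$ is the reduction of some $N(y)$. By \eqref{e:prim}, $f=dg^*$ on $\PP(\F_q)$, and so $df=0$.
\end{proof}

\begin{remark}
Theorem~\ref{t:even} does not extend to odd $q$. For $q=13$ the element $\lambda=-1$ is full. There are only $273$ $\lambda$-sets, while the space of functions $df$ has dimension $\binom{13}{3}=286$.
\end{remark}

\section{The $4$-et property for large $q$}\label{s:large}

For distinct points $a,b$ and $\mu\in\Lambda$, let $g_{a,b,\mu}$ be the map which is $x\mapsto b+\mu(x-b)$ in any coordinate with $a=\infty$. Call a triple $(A,B,C)$ of disjoint non-empty sets \emph{closed} if every $\lambda$-set meeting all three lies in $S=A\cup B\cup C$. The order of the three sets is irrelevant, and closure means that
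\begin{equation}\label{e:closed}
g_{a,b,\mu}(C)\subseteq S\qquad(a\in A,\ b\in B,\ \mu\in\Lambda).
\end{equation}
Any three parts of a bad partition form a closed triple. We show in turn that the three smallest parts cannot have bounded size, cannot have density tending to zero, and cannot have positive density.

\begin{prop}\label{p:finite}
Let $F$ be any field and $\lambda\in F\setminus\{0,1\}$. If $\PP(F)$ contains a finite closed triple, then the group $\langle\Lambda\rangle$ is finite.
\end{prop}

\begin{proof}
We may assume that $F$ is infinite and finitely generated, and that $\infty\notin S$.

\paragraph{Case 1:} $F$ has positive characteristic. We must show that $\lambda$ is algebraic over the prime field. If not, $F$ has a non-archimedean absolute value with $|\lambda|<1$. Put $\mu=1-\lambda$. Choose points $a,b$ in different parts with $r=|a-b|$ minimal, say $a\in A$ and $b\in B$, and choose $c\in C$. Let $g=g_{c,b,\mu}$ and $x=g(a)\in S$. Then
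\[(x-a)(b-c)=(\mu-1)(x-c)(a-b).\]
Since $|b-c|\ge r$, this gives $|x-a|<|x-c|$, and so $|x-c|=|a-c|\le|b-c|$. Substituting back gives $|x-a|<r$. Hence $x\in A$ and $|x-b|=r$, and we can repeat the argument with $x$ in place of $a$. So $A$ contains all the points $g^j(a)$, $j\ge0$. They are distinct, as $\mu$ has infinite order, and this is a contradiction.

\paragraph{Case 2:} $F$ has characteristic $0$. Embed $F$ in $\mathbb C$. Let $\Delta$ be a closed disc of least radius meeting all three parts. Its interior meets at most one part, since otherwise we could shrink $\Delta$ slightly towards a point of the remaining part.

Suppose that the interior misses $S$. Among the points of $S$ on the boundary circle, choose consecutive points $a,b$ from different parts, and a point $c$ from the third part. Send $a,b,c$ to $\infty,0,1$. Then $S$ misses the negative real axis and one of the open half-planes bounded by $\mathbb R$. But $\Lambda\subseteq S$. If $\lambda$ is real, then $\Lambda$ contains a negative number; if not, it meets both half-planes. Either way we have a contradiction.

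So the interior meets just one part, say $C$, and there are $a\in A$ and $b\in B$ on the boundary. Send $a,b$ to $\infty,0$, and the interior to the upper half-plane $\mathbb H$. Choose $c\in C\cap\mathbb H$ of largest modulus. If $\mu\in\Lambda$ and $\mu c\in\mathbb H$, then $\mu c\in C$, and so $|\mu|\le1$.

If $\lambda$ is real, then $\Lambda$ contains a number greater than $1$, which is impossible. So we may take $\lambda\in\mathbb H$. The numbers $\mu_1=\lambda$, $\mu_2=1/(1-\lambda)$ and $\mu_3=(\lambda-1)/\lambda$ lie in $\mathbb H$ and have product $-1$, so their arguments add up to $\pi$. Hence for $i\ne j$ at least one of $\mu_ic$ and $\mu_j^{-1}c$ lies in $\mathbb H$. It follows that we cannot have $|\mu_i|>1>|\mu_j|$. Thus all $|\mu_i|$ equal $1$, and $\langle\Lambda\rangle$ has order $6$.
\end{proof}

\begin{cor}\label{c:bounded}
For every $M$, if $q$ is sufficiently large and $\lambda\in\F_q$ is full, then there is no closed triple with $|S|\le M$.
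\end{cor}

\begin{proof}
Otherwise, take a non-principal ultraproduct of counterexamples with $q\to\infty$. It is a field with a finite closed triple, so in it $\lambda^m=(1-\lambda)^m=1$ for some $m\ge1$. The same equations then hold in infinitely many of the finite fields. By fullness, $q-1$ divides $2m$ for all of these, which is absurd.
\end{proof}

Put $L=\psl(2,q)$ and $\Omega=\PP(\F_q)$. We use the following published results.

\begin{itemize}
\item \emph{The product theorem} (\cite{Helfgott} for prime $q$; see \cite{Dinai,PS} in general). There is an absolute $\epsilon>0$ such that each generating set $P$ of $L$ satisfies $P^3=L$ or $|P^3|\ge|P|^{1+\epsilon}$.

\item \emph{The weighted Balog--Szemer\'edi--Gowers lemma} (see the account of the Bourgain--Gamburd method in \cite{Tao}). There is an absolute $c>0$ with the following property. Let $\sigma$ be a symmetric probability measure on a finite group, let $K\ge2$, and suppose that $\|\sigma*\sigma\|_2>\|\sigma\|_2/K$. Then there are a set $P$ and an element $x$ with
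\[|P^3|\le K^c|P|,\qquad|P|\le K^c\|\sigma\|_2^{-2},\qquad\sigma(xP)\ge K^{-c}.\]

\item \emph{Dickson's theorem} \cite[II.8.27]{Huppert}. Let $p$ be the characteristic. A proper subgroup of $L$ which has order divisible by $p$ and fixes no point is one of the following: a conjugate of $\psl(2,q')$ or $\pgl(2,q')$ for a proper subfield $\F_{q'}$; dihedral of twice odd order, with $p=2$; or $A_5$, with $p=3$. In each case a Sylow $p$-subgroup is conjugate in $\pgl(2,q)$ to the group of translations by a proper subfield.
\end{itemize}

\begin{prop}\label{p:flat}
For every $\eta>0$ there is $\kappa>0$ such that the following holds whenever $S\subseteq\Omega$ and $M=|S|$ is sufficiently large in terms of $\eta$. If $\nu$ is a probability measure on $L$ with $\nu(gH)\le M^{-\eta}$ for all $g\in L$ and all proper subgroups $H$, then
\[\sum_g\nu(g)\,|gS\cap S|\le\frac{M^2}{q+1}+M^{1-\kappa}.\]
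\end{prop}

\begin{proof}
Let $\check\nu(g)=\nu(g^{-1})$, $\sigma_0=\check\nu*\nu$ and $\sigma_{j+1}=\sigma_j*\sigma_j$. Each $\sigma_j$ is an average of left translates of $\nu$, and so satisfies the same hypothesis. Put $m_j=\|\sigma_j\|_2^{-2}$. Taking $H=1$ shows that $m_j\ge M^\eta$.

We claim that, for a suitably small $\theta=\theta(\eta)>0$,
\[m_j\le\min(M^{10},|L|^{9/10})\quad\Longrightarrow\quad m_{j+1}\ge m_j^{1+2\theta}.\]
If not, the weighted lemma with $K=m_j^\theta$ supplies a set $P$, and $|P|\ge K^{-2c}m_j$ by Cauchy--Schwarz. If $P$ lies in a proper subgroup, then $K^{-c}\le M^{-\eta}\le m_j^{-\eta/10}$. If $P^3=L$, then $m_j^{10/9}\le|L|\le K^{2c}m_j$. In the remaining case, the product theorem gives $(K^{-2c}m_j)^\epsilon\le K^c$. All three inequalities fail for small $\theta$, which proves the claim. So for some $j$ bounded in terms of $\eta$, either $m_j>M^{10}$ or $m_j>|L|^{9/10}$.

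Let $T_\sigma$ denote the action of a measure $\sigma$ on functions on $\Omega$, and let $\varphi=1_S-M/(q+1)$. Then $\|\varphi\|^2\le M$, and
\[\langle T_\sigma\varphi,\varphi\rangle=\sum_g\sigma(g)\,|gS\cap S|-\frac{M^2}{q+1}.\]
Suppose that $m_j>M^{10}$. At most $M^6$ elements $g$ have $|gS\cap S|\ge3$, and their total $\sigma_j$-measure is at most $M^{-2}$. So $\langle T_{\sigma_j}\varphi,\varphi\rangle\le3$.

Suppose instead that $m_j>|L|^{9/10}$. The functions with sum zero form an irreducible $L$-module of dimension $q$. On it, Plancherel's formula gives $q\|T_{\sigma_j}\|^2\le|L|/m_j\le q^{3/10}$.

In both cases $\langle T_{\sigma_j}\varphi,\varphi\rangle\le M^{3/4}$. Since $T_{\sigma_j}=(T_\nu^*T_\nu)^{2^j}$, the spectral theorem and H\"older's inequality give $\|T_\nu\varphi\|^2\le M^{1-2^{-j}/4}$. Hence $\langle T_\nu\varphi,\varphi\rangle\le M^{1-2^{-j}/8}$.
\end{proof}

For the rest of the section, $\lambda$ is full and $(A,B,C,D)$ is a bad partition with $|A|\le|B|\le|C|\le|D|$. Put $S=A\cup B\cup C$, so that $|S|\le3|C|$. By Proposition~\ref{p:single}, $|A|\ge2$.

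\begin{lemma}\label{l:balanced}
If $|C|$ is sufficiently large, then $|C|\le|B|^{3/2}$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of all $g_{a,b,\mu}$ with $a\in A$, $b\in B$, $\mu\in\Lambda$. By fullness, $\langle\Sigma\rangle$ contains the stabiliser in $\pgl(2,q)$ of each pair $(a,b)\in A\times B$. Such a stabiliser is maximal in the stabiliser of $a$, which is maximal in $\pgl(2,q)$. As $|A|,|B|\ge2$, we get $\langle\Sigma\rangle=\pgl(2,q)$. By Schreier's lemma, $L$ is generated by the set $P$ of its elements which are products of at most three members of $\Sigma$, including the identity.

The function $\ell(g)=|gC\setminus C|$ satisfies $\ell(gh)\le\ell(g)+\ell(h)$. By \eqref{e:closed}, $\ell\le2|B|$ on $\Sigma$, and so $\ell\le6|B|$ on $P$. Let $X=\{g\in L:\ell(g)\le|C|/4\}$. The mean of $|gC\cap C|$ over $L$ is $|C|^2/(q+1)\le|C|/2$, so $X\ne L$. If $|C|\ge8$, each element of $X$ maps at least $(|C|/2)^3$ ordered triples of distinct points of $C$ into $C$. An element is determined by the image of one triple, so $|X|\le8|C|^3$.

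If $24\cdot3^j|B|\le|C|$, then $P^{3^j}\subseteq X$, and the product theorem gives $2^{(1+\epsilon)^j}\le8|C|^3$. If $|C|>|B|^{3/2}$ and $|C|$ is large, we can take $j$ with $3^{j+1}>|C|^{1/3}/24$. This bounds a fixed positive power of $|C|$ by a multiple of $\log|C|$, and so bounds $|C|$.
\end{proof}

\begin{lemma}\label{l:dense}
There is an absolute $\kappa>0$ such that, if $|C|$ is sufficiently large, then
\[|C|\le\frac{|S|^2}{q+1}+|S|^{1-\kappa}.\]
\end{lemma}

\begin{proof}
Take any $a\in A$ and a coordinate with $a=\infty$. By \eqref{e:closed}, $(1-\mu)B+\mu C\subseteq S$ for all $\mu\in\Lambda$. Since $(\mu-1)/\mu$ runs through $\Lambda$, we have $|C-\rho B|\le3|C|$ for all $\rho\in\Lambda$. Ruzsa's inequality $|Z|\,|X-Y|\le|Z-X|\,|Z-Y|$ now gives
\[|\lambda B-(1-\lambda)B|\le9|C|.\]
Suppose that $B_0\subseteq B$ lies in a set $x+yF_0$, where $F_0$ is a proper subfield. As $\lambda/(1-\lambda)\notin F_0$, we have $|\lambda B_0-(1-\lambda)B_0|=|B_0|^2$. Thus
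\begin{equation}\label{e:subline}
|B_0|\le3|C|^{1/2}.
\end{equation}

Fix distinct $a,a'\in A$. Let $\nu$ be the distribution of $g_{a',b',\lambda}\,g_{a,b,\lambda}^{-1}$, where $b,b'$ are independent and uniform in $B$. These elements lie in $L$. Each maps $g_{a,b,\lambda}(C)\subseteq S$ onto $g_{a',b',\lambda}(C)\subseteq S$, and so
\[\sum_g\nu(g)\,|gS\cap S|\ge|C|.\]

We claim that $\nu(gH)\le3|C|^{1/2}/|B|$ for all $g\in L$ and all proper subgroups $H$. Fix $b'$. If two values $b_1,b_2$ of $b$ give elements of $gH$, then $H$ contains $g_{a,b_1,\lambda}\,g_{a,b_2,\lambda}^{-1}$. In a coordinate with $a=\infty$, this is translation by $(1-\lambda)(b_1-b_2)$. Unless $a$ is the unique fixed point of $H$, Dickson's theorem shows that the translations in $H$ form the trivial group or a group $yF_0$ with $F_0$ a proper subfield. The claim then follows from \eqref{e:subline}.

Fixing $b$ instead proves the claim unless $a'$ is the unique fixed point of $gHg^{-1}$. If both exceptions occur, then every element of $gH$ maps $a$ to $a'$. But $g_{a',b',\lambda}\,g_{a,b,\lambda}^{-1}(a)=g_{a',b',\lambda}(a)\ne a'$, so $\nu(gH)=0$. This proves the claim.

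By Lemma~\ref{l:balanced}, $\nu(gH)\le3|C|^{-1/6}\le|S|^{-1/7}$ for large $|C|$. Now apply Proposition~\ref{p:flat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:core} for large $q$]
Suppose that there are bad partitions for full elements $\lambda$ along a sequence $q\to\infty$. We pass to subsequences freely. Let the densities of $A,B,C,D$ tend to $\alpha\le\beta\le\gamma\le\delta$.

By Corollary~\ref{c:bounded}, $|C|\to\infty$. Dividing the inequality of Lemma~\ref{l:dense} by $|S|$ gives $\alpha+\beta+\gamma\ge1/3$, so $\gamma>0$. Dividing it by $q$ gives $\gamma\le(\alpha+\beta+\gamma)^2$. As $\gamma\le1/2$, it follows that $\beta>0$.

We may assume that $j=\min(|A|,4)$ is constant. Choose distinct $a_1,\dots,a_j\in A$, and maps $z_i\in\pgl(2,q)$ with $z_i(a_i)=\infty$. Fix a non-trivial additive character $\psi$. Put $e_{i,\xi}(x)=\psi(\xi z_i(x))$ for $x\ne a_i$, and $e_{i,\xi}(a_i)=0$. We use the inner product $\langle u,v\rangle=q^{-1}\sum_xu(x)\overline{v(x)}$.

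For fixed $i$, the functions $e_{i,\xi}$ with $\xi\neq0$ are orthonormal and orthogonal to the constants. For $i\ne i'$ and $\xi,\xi'\ne0$, the number $q\langle e_{i,\xi},e_{i',\xi'}\rangle$ is a root of unity times a Kloosterman sum. So Weil's bound \cite[Theorem 5.45]{LN} gives
\begin{equation}\label{e:weil}
|\langle e_{i,\xi},e_{i',\xi'}\rangle|\le2q^{-1/2}.
\end{equation}
Write $\hat X_i(\xi)=\langle1_X,e_{i,\xi}\rangle$, and let $\max_{\xi\ne0}|\hat B_i(\xi)|$ tend to $\rho_i\beta$. Thus $\rho_i\le1$. In the coordinate $z_i$, the set $(1-\lambda)B+\lambda C$ misses $D$. Hence
\[\sum_\xi\hat B_i((1-\lambda)\xi)\,\hat C_i(\lambda\xi)\,\hat D_i(-\xi)=0.\]

Fix $\tau>0$, and let $\Xi_i$ be the set of $\xi\ne0$ with $|\hat B_i((1-\lambda)\xi)|\ge\tau$. By Parseval's identity, $|\Xi_i|\le\tau^{-2}$, and the non-zero $\xi\notin\Xi_i$ contribute at most $\tau$ to the sum in absolute value. Put
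\[c_i^2=\sum_{\xi\in\Xi_i}|\hat C_i(\lambda\xi)|^2,\qquad d_i^2=\sum_{\xi\in\Xi_i}|\hat D_i(-\xi)|^2.\]
Separating the term $\xi=0$ and using Cauchy--Schwarz, we obtain
\[\beta\gamma\delta\le\beta\rho_ic_id_i+\tau+o(1).\]
In particular, $\rho_i>0$. The sets $\Xi_i$ have bounded size, so \eqref{e:weil} and Bessel's inequality give
\[\sum_ic_i^2\le\gamma(1-\gamma)+o(1),\qquad\sum_id_i^2\le\delta(1-\delta)+o(1).\]
Divide the previous inequality by $\beta\rho_i$, sum over $i$, and let $q\to\infty$ and then $\tau\to0$. The result is
\begin{equation}\label{e:rho}
j\le\sum_{i=1}^j\frac1{\rho_i}\le\sqrt{\frac{1-\gamma}{\delta}\cdot\frac{1-\delta}{\gamma}}
=\sqrt{\Bigl(1+\frac{\alpha+\beta}{\delta}\Bigr)\Bigl(1+\frac{\alpha+\beta}{\gamma}\Bigr)}.
\end{equation}
The right-hand side is at most $3$. So $|A|\le3$ and $\alpha=0$, and then the right-hand side is at most $2$. As $j\ge2$, equality holds throughout \eqref{e:rho}. Hence $j=2$, $\rho_1=\rho_2=1$ and $\beta=\gamma=\delta=1/3$.

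For $i=1,2$ we can therefore choose $\xi_i\ne0$ and $|\zeta_i|=1$ so that $w_i=\mathrm{Re}(\zeta_ie_{i,\xi_i})$ has mean $1-o(1)$ on $B$. The function $(1+w_1)(1+w_2)$ is non-negative, and has mean $1+o(1)$ on $\Omega$ by \eqref{e:weil}. It is also at least $2(w_1+w_2)$, so its mean on $B$ is at least $4-o(1)$. This gives $4\beta\le1$, a contradiction.
\end{proof}

\section{The classification}\label{s:class}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(a) If the cross ratios generate $\F_q^*$, then Theorem~\ref{t:core} shows that the set is already a witness for $\pgl(2,q)$. The converse is \cite[Lemma 6.2]{ABC}, and we recall the reason. If the cross ratios generate a proper subgroup $M$, then each transversal of $(\{\infty\},\{0\},M,\F_q^*\setminus M)$ has a cross ratio outside $M$, while $M$ is invariant under field automorphisms.

(b) Let $\zeta$ generate $\F_q^*$, and put $\lambda=-\zeta$. Then $\lambda$ is full, so $W=\{\infty,0,1,\lambda\}$ is a witness for $\pgl(2,q)$. If $q$ is even, this group is $\psl(2,q)$. If $q$ is odd, the map $x\mapsto\lambda/x$ preserves $W$ and has the non-square determinant $\zeta$. In either case $W$ has the same orbit under $\psl(2,q)$ as under $\pgl(2,q)$. So it is a witness for every overgroup of $\psl(2,q)$.
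\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}]
The intransitive groups with $k$-et are those in (b), by \cite[Propositions 2.5 and 2.6]{ABC}. Let $G$ be transitive, with $n>\max(q_0,4097)$. Recall that a $k$-homogeneous group of such a degree, with $4\le k\le n/2$, contains $A_n$. By \cite[Theorems 4.1 and 5.1]{ABC}, only (a) occurs for $k\ge5$. By \cite[Theorem 5.4]{ABC}, the groups in (a), in (c), and in (d) with $d=3$ have $4$-et, and the only other candidates are the groups in (d) with $d=2$. These all have $4$-et by Theorem~\ref{t:main}(b).
\end{proof}

\section{The $k$-ut condition}\label{s:ut}

Theorem~\ref{t:main}(a) gives the following partial answer to the second question in \cite[Problem 2]{AC}.

\begin{cor}
Let $q\ge4$ be even or at least $q_0$, and let $\pgl(2,q)\le G\le\pgaml(2,q)$. Then $G$ has $4$-ut if and only if every $\lambda\in\F_q\setminus\{0,1\}$ is full. In particular, $\psl(2,2^r)$ has $4$-ut whenever $2^r-1$ is prime.
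\end{cor}

We now treat the Suzuki groups, using these facts from \cite{Suzuki}. The group $G=\Sz(q)$ is $2$-transitive, its order $(q^2+1)q^2(q-1)$ is prime to $3$, and only the identity fixes three points. The stabiliser of a point $\infty$ is a Frobenius group $Q{:}T$, where $Q$ is regular on the other $q^2$ points and $|T|=q-1$. The derived group $Z$ of $Q$ has order $q$, and $T$ acts regularly on the non-identity elements of both $Z$ and $Q/Z$.

\begin{proof}[Proof of Theorem~\ref{t:sz}]
Let $O$ be an orbit on $3$-sets. The stabiliser of a $3$-set has order $1$ or $2$, so each pair lies in $j(q-1)$ members of $O$, with $j\in\{3,6\}$. (These orbits are described in detail in \cite{Zhang}.) Join $x$ and $y$ when $\{\infty,x,y\}\in O$. This is a Cayley graph on $Q$ of valency $j(q-1)$, whose connection set is a union of $j$ orbits of $T$. We show that every eigenvalue $\theta$ belonging to a non-trivial irreducible representation of $Q$ satisfies
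\begin{equation}\label{e:half}
|\theta|<\tfrac12\,j(q-1).
\end{equation}

For a non-trivial linear character, the orbit $Z\setminus\{1\}$ contributes $q-1$ if it is present, and every other orbit contributes $-1$. So $|\theta|\le q-1$, and \eqref{e:half} holds.

A non-linear irreducible representation has $q-1$ inequivalent $T$-conjugates, since $Q{:}T$ is a Frobenius group. They all give the same eigenvalues, and each occurs at least twice in the regular representation. So $\theta$ has multiplicity at least $2(q-1)$. The squares of all the eigenvalues add up to $q^2j(q-1)$, and hence
\[\frac{\theta^2}{j^2(q-1)^2}\le\frac{q^2}{2j(q-1)^2}\le\frac{64}{294}<\frac14.\]

Suppose that $(A,B,C)$ is a partition with no transversal in $O$, where $A$ is a smallest part. We may take $\infty\in A$. Then no edge joins $B$ to $C$, so the expander mixing lemma and \eqref{e:half} give
\[|B|\,|C|\le\tfrac14(q^2-|B|)(q^2-|C|).\]
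But $q^2-|B|=|A|-1+|C|<2|C|$, and likewise $q^2-|C|<2|B|$. This is a contradiction.
\end{proof}

\section{Applications to semigroups}\label{s:semi}

Let $W$ be a $k$-set with $2\le k\le n/2$. We use two results from \cite[\S7]{ABC}. First, if $\langle G,t\rangle$ is regular for all transformations $t$ with image $W$, then $W$ witnesses $k$-et. Second, the converse holds when $G$ has $(k-1)$-ut \cite[Theorem 7.3]{ABC}.

\begin{theorem}
Let $G\le S_n$, with $n\ge8$, and let $W$ witness $4$-et for $G$. Then $\langle G,t\rangle$ is regular for all $t$ with image $W$ if and only if $G$ is intransitive, or has $3$-ut, or is $\agl(1,13)$.
\end{theorem}

\begin{proof}
This is proved in \cite[\S7]{ABC} for all groups other than $\Sz(32){:}5$. That group has $3$-ut by Theorem~\ref{t:sz}, so the semigroups in question are regular, as the statement requires.
\end{proof}

The group $\Sz(32){:}5$ could arise only for $k=4$ among the cases left open, so \cite[Theorem 1.3]{ABC} now holds without its exception. For the projective line we can also say which images give regular semigroups.

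\begin{cor}
Let $q\ge7$ be even or at least $q_0$, let $\pgl(2,q)\le G\le\pgaml(2,q)$, and let $W$ be a $4$-set. Then $\langle G,t\rangle$ is regular for all $t$ with image $W$ if and only if the cross ratios of $W$ generate $\F_q^*$.
\end{cor}

\begin{proof}
The group $G$ is $3$-transitive, and so has $3$-ut. Apply Theorem~\ref{t:main}(a) and the two results just quoted.
\end{proof}

\section{Problems}

\begin{problem}
Prove Theorem~\ref{t:core} for the remaining odd $q$. By Proposition~\ref{p:single}, a bad partition would have no part of size $1$.
\end{problem}

\begin{problem}
Decide the individual cases in \cite[Problem 1]{ABC} which lie outside Theorem~\ref{t:main}. They are $4$-et for $\Sz(8)$, $\Sz(32){:}5$, the Higman--Sims group of degree $176$ and some unitary groups, and $5$-et for $\pgaml(2,128)$.
\end{problem}

\begin{problem}
For $q\equiv3\pmod4$, an orbit of $\pgl(2,q)$ on $4$-sets with full cross ratio may split into two orbits of $\psl(2,q)$. When do these smaller orbits consist of witnesses?
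\end{problem}

\begin{thebibliography}{99}\itemsep0pt

\bibitem{ABC} J. Ara\'ujo, W. Bentz and P. J. Cameron, The existential transversal property: a generalization of homogeneity and its impact on semigroups, \emph{Trans. Amer. Math. Soc.} 374 (2021), 1155--1195; arXiv:1808.06085.

\bibitem{AC} J. Ara\'ujo and P. J. Cameron, Two generalizations of homogeneity in groups with applications to regular semigroups, \emph{Trans. Amer. Math. Soc.} 368 (2016), 1159--1188; arXiv:1204.2195.

\bibitem{ABN} J. L. Arocha, J. Bracho and V. Neumann-Lara, On the minimum size of tight hypergraphs, \emph{J. Graph Theory} 16 (1992), 319--326.

\bibitem{Bourgain} J. Bourgain, A modular Szemer\'edi--Trotter theorem for hyperbolas, \emph{C. R. Math. Acad. Sci. Paris} 350 (2012), 793--796.

\bibitem{BG} J. Bourgain and A. Gamburd, Uniform expansion bounds for Cayley graphs of $\SL_2(\F_p)$, \emph{Ann. of Math.} 167 (2008), 625--642.

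\bibitem{Dinai} O. Dinai, Growth in $\SL_2$ over finite fields, \emph{J. Group Theory} 14 (2011), 273--297.

\bibitem{Harder} G. Harder, Die Kohomologie $S$-arithmetischer Gruppen \"uber Funktionenk\"orpern, \emph{Invent. Math.} 42 (1977), 135--175.

\bibitem{Helfgott} H. A. Helfgott, Growth and generation in $\SL_2(\mathbb Z/p\mathbb Z)$, \emph{Ann. of Math.} 167 (2008), 601--623.

\bibitem{Huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{LMR} N. Linial, R. Meshulam and M. Rosenthal, Sum complexes---a new family of hypertrees, \emph{Discrete Comput. Geom.} 44 (2010), 622--636.

\bibitem{PS} L. Pyber and E. Szab\'o, Growth in finite simple groups of Lie type, \emph{J. Amer. Math. Soc.} 29 (2016), 95--146.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

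\bibitem{Suzuki} M. Suzuki, On a class of doubly transitive groups, \emph{Ann. of Math.} 75 (1962), 105--145.

\bibitem{Tao} T. Tao, \emph{Expansion in Finite Simple Groups of Lie Type}, Graduate Studies in Mathematics 164, American Mathematical Society, 2015.

\bibitem{Zhang} Z. Zhang, Three-point orbits of $2$-transitive groups and their combinatorial applications, arXiv:2610.15340.

\end{thebibliography}

\end{document}
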